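\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Hom}{Hom}
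\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\covol}{covol}

\title[Expanding generators of abelian extensions]{Expanding generators of abelian extensions and the converse of the Lubotzky--Weiss condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{expander, Cayley graph, abelianization growth, representation growth, spin representation, dissociated set, maximal order.}
\subjclass[2020]{Primary: 05C48; Secondary: 20F69, 20C10, 20D60.}

\begin{document}

\begin{abstract}
If a finite group has an expanding Cayley graph of bounded degree, then its subgroups of index $k$ have abelianizations of order at most exponential in $k$. We show that the converse is false, even for $2$-generated perfect groups. In our examples, both the abelianization growth and the representation growth are $\exp(k^{o(1)})$, yet every expanding generating set has at least $(\log \abs{G})^{1-o(1)}$ elements. The obstruction comes from the rational group algebra of a quotient. We then prove that, for every group with an abelian normal Hall subgroup of index $N$, this obstruction determines the least number of expanding generators up to a factor polylogarithmic in $N$.
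\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of finite groups is called \emph{expanding} if its members have generating sets of bounded size whose Cayley graphs have a uniform spectral gap. A basic problem, whose study goes back to Lubotzky and Weiss \cite{LW}, is to recognize expanding families from the structure of the groups. The non-abelian finite simple groups form such a family \cite{Kas}, \cite{KLN}, \cite{BGT}, whereas no infinite family of abelian groups does.

Besides bounded generation, there are two classical necessary conditions. Let $\ab_k(G)$ be the largest order of the abelianization of a subgroup of index at most $k$, and let $\rep_k(G)$ be the number of irreducible complex characters of degree at most $k$. In an expanding family, one has
\begin{equation}\label{eq:LW}
\ab_k(G) \leq \exp(O(k))
\end{equation}
by \cite{LW}, and $\rep_k(G) \leq \exp(O(k^2))$ by de la Harpe, Robertson and Valette \cite{HRV}. Jezernik \cite{Jez} recently proved that the first bound implies the second. This leaves the question whether the Lubotzky--Weiss condition \eqref{eq:LW} is the only obstruction: is every boundedly generated family satisfying \eqref{eq:LW} expanding? One can ask the same under the stronger hypothesis $\rep_k(G) \leq \exp(O(k))$.

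In this paper, we answer both questions in the negative.

\begin{thm}\label{thm:A}
There are $2$-generated perfect finite groups $G_n$, for $n \geq 5$, with $\abs{G_n} \to \infty$ and with the following properties.
\begin{enumerate}
\item For every $\delta>0$, there is a constant $C_\delta$ such that $\ab_k(G_n)$ and $\rep_k(G_n)$ are at most $C_\delta \exp(k^\delta)$, for all $n$ and $k$.
\item For fixed $\ep>0$, every generating tuple of $G_n$ with spectral gap at least $\ep$ has length at least $(\log \abs{G_n})^{1-o(1)}$.
\end{enumerate}
\end{thm}

The exponent in (2) is optimal, since every finite group $G$ has $O(\log\abs{G})$ expanding generators \cite{AR}.

The groups $G_n$ are semidirect products $V \rtimes \Ga$, with $V$ abelian of order prime to $\abs{\Ga}$. For all groups of that form, we identify what has to replace \eqref{eq:LW}. Let $d_\Ga(V)$ be the least number of generators of the module $V$, and put
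\begin{equation}\label{eq:mu}
\mu(V) := \max\left\{ d_\Ga(V),\ \max_e \frac{\log \abs{eV}}{\dim_\Q \Q\Ga e} \right\},
\end{equation}
where $e$ runs over the primitive central idempotents of $\Q\Ga$.

\begin{thm}\label{thm:B}
There is an absolute constant $C$ with the following property. Let $G = V \rtimes \Ga$, where $\Ga$ has order $N \geq 2$ and $V \neq 0$ is abelian of order prime to $N$.
\begin{enumerate}
\item A tuple in $G$ with spectral gap at least $\ep \in (0,1]$ has length at least $\mu(V)/\log(6N^2/\sqrt{\ep})$.
\item Some tuple of length at most $C(\mu(V)+\log N)\log N$ has spectral gap at least $1/70$.
\end{enumerate}
\end{thm}

We do not obtain a characterization of all expanding families. Even within the class above, the logarithmic factors prevent Theorem~\ref{thm:B} from deciding every case.

\subsection*{Organization}

In Section~\ref{sec:ext}, we express the spectral gap of $V \rtimes \Ga$ through the characters of $V$ (Lemma~\ref{lem:gap}) and derive the obstruction (Proposition~\ref{pr:obstruction}), which proves Theorem~\ref{thm:B}(1).

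Section~\ref{sec:spin} applies the obstruction to the double covers of the alternating groups. This proves Theorem~\ref{thm:A} and gives a profinite version (Corollary~\ref{cor:profinite}).

In Section~\ref{sec:exist}, we prove Theorem~\ref{thm:B}(2). The main step is a count of characters whose orbit satisfies many short relations (Proposition~\ref{pr:count}). We also show that the behavior in Theorem~\ref{thm:A} is limited to a polylogarithmic loss when $\Ga$ is monomial (Corollary~\ref{cor:monomial}).

Appendix~\ref{sec:orders} contains the facts on lattices and maximal orders used in that count.

\subsection*{Related work}

We have not found the two converse statements formulated as conjectures, and we know of no earlier counterexample to either. Jezernik \cite{Jez} shows that a spectral gap on $d$ generators keeps the number of factors in a power of an alternating group below the maximum allowed by $d$-generation. That result concerns a fixed $d$, whereas Theorem~\ref{thm:A} excludes every bounded number of generators. Wigderson's question discussed in \cite{Jez}, whether expansion forces $\rep_k(G) \leq \exp(O(k))$, concerns the opposite implication and is not addressed here.

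The link between expansion of a semidirect product and the bias of orbits is due to Alon, Lubotzky and Wigderson \cite{ALW}. Meshulam and Wigderson \cite{MW} treat $V = \F_p\Ga$ by choosing random orbits and sorting characters by the dimension of the module they generate. Our upper bound follows their plan. Dimension is too coarse when $p$ is large, so we use dissociated sets instead, and this requires a different count. Eberhard and Sabatini \cite{ES} find boundedly many expanding generators for $\F_p^{n-1} \rtimes \Sym(n)$ with $p$ exponential in $n$. In that case $\mu(V)$ is bounded, and their result is sharper than Theorem~\ref{thm:B}(2).

\section{Notations and conventions}

Logarithms are natural unless a base is shown. For a tuple $S=(s_1,\ldots,s_d)$ in a finite group $G$ and a vector $\xi$ in a unitary representation of $G$, write
\[
E_S(\xi) := \frac{1}{2d}\sum_{i=1}^d \norm{s_i\xi-\xi}^2 .
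\]
The function $\sqrt{E_S}$ is a seminorm, bounded by $\sqrt2\,\norm{\xi}$. The \textbf{spectral gap} $\gap(G,S)$ is the minimum of $E_S(\xi)$ over unit vectors in representations without non-zero invariant vectors. It equals $1-\lambda_2$, where $\lambda_2$ is the second eigenvalue of the normalized adjacency operator of the Cayley graph for $s_1^{\pm1},\ldots,s_d^{\pm1}$. It is positive exactly when $S$ generates $G$.

We use the theorem of Alon and Roichman \cite{AR} in this form: there is an absolute constant $C_0$ such that, whenever $\abs{G} \geq 2$ and $d \geq C_0\log\abs{G}$, some $d$-tuple in $G$ has gap at least $1/2$.

\begin{nota}
Modules are left modules, written additively. For a finite $\Ga$-module $V$, let $\wh V := \Hom(V,\R/\Z)$, with the action $(g\chi)(v) := \chi(g^{-1}v)$.
\end{nota}

\section{Abelian extensions}\label{sec:ext}

Throughout this section, $G = V \rtimes \Ga$ and $N=\abs{\Ga}$ are as in Theorem~\ref{thm:B}. Thus $V$ and $\wh V$ are modules over $R := \Z[1/N]\Ga$.

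\subsection{Rational components}

\begin{nota}\label{nota:e}
For a primitive central idempotent $e$ of $\Q\Ga$, let $m_e := \dim_\Q \Q\Ga e$. Recall that
\[
Ne = \sum_{g\in\Ga} \Big( \sum_\rho \rho(1)\rho(g^{-1}) \Big) g,
\]
where $\rho$ runs over one Galois orbit of irreducible characters. The coefficients of $Ne$ are therefore integers of absolute value at most $\sum_\rho \rho(1)^2 = m_e \leq N$. In particular, $e \in R$. Since $e$ is fixed by $g \mapsto g^{-1}$, we have $\abs{e\wh V} = \abs{eV}$.
\end{nota}

\begin{lem}\label{lem:idem}
Let $W$ be a finite $R$-module, let $f \in R$ be an idempotent, and let $u := \dim_\Q \Q\Ga fe$. Then $\abs{feW} = \abs{eW}^{u/m_e}$.
\end{lem}

\begin{proof}
We may assume that $W$ is an $\ell$-group for a prime $\ell \nmid N$. The modules $(\Q\Ga fe)^{m_e}$ and $(\Q\Ga e)^u$ over the simple algebra $\Q\Ga e$ have equal dimension, so they are isomorphic. Finitely generated projective $\Z_\ell\Ga$-modules are determined by their characters \cite[\S 16.1]{Ser}. Hence $(\Z_\ell\Ga fe)^{m_e} \cong (\Z_\ell\Ga e)^u$. Counting homomorphisms into $W$ gives $\abs{feW}^{m_e} = \abs{eW}^u$.
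\end{proof}

\subsection{Characters and the spectral gap}

\begin{nota}
For $\mathbf v = (v_1,\ldots,v_d) \in V^d$ and $\chi \in \wh V$, put
\[
\beta_{\mathbf v}(\chi) := 1 - \frac{1}{dN}\sum_{i=1}^d \sum_{g\in\Ga} \cos\big(2\pi (g\chi)(v_i)\big).
\]
\end{nota}

The next lemma is a version of the criterion in \cite{ALW}.

\begin{lem}\label{lem:gap}
Let $\mathbf v \in V^d$ and $T = (g_1,\ldots,g_d) \in \Ga^d$.
\begin{enumerate}
\item The tuple $S = (v_1g_1,\ldots,v_dg_d)$ satisfies $\gap(G,S) \leq \beta_{\mathbf v}(\chi)$ for every $\chi \neq 0$.
\item If $\beta_{\mathbf v}(\chi) \geq 1/4$ for every $\chi \neq 0$ and $\gap(\Ga,T) \geq 1/2$, then the $2d$-tuple $(\mathbf v,T)$ has gap at least $1/70$ in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Ga$ act on $\ell^2(\Ga)$ by left translation, and let $v \in V$ act by multiplication with the function $g \mapsto \exp(2\pi i (g\chi)(v))$. This is a unitary representation of $G$. It has no non-zero invariant vector, because every $g\chi$ is non-zero. The constant unit vector $\xi$ is fixed by $\Ga$, so $E_S(\xi) = \beta_{\mathbf v}(\chi)$.

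(2) Let $\xi$ be a unit vector in a representation without non-zero invariant vectors, and let $\eta$ be its projection to the $\Ga$-invariant vectors. Put $a := \sqrt{E_{\mathbf v}(\xi)}$ and $b := \sqrt{E_T(\xi)}$. Then $\norm{\xi-\eta} \leq \sqrt2\, b$.

Write $\eta = \sum_\chi \eta_\chi$ according to the characters of $V$. The component $\eta_0$ is $G$-invariant, hence zero. Since $\eta$ is fixed by $\Ga$, conjugating $\mathbf v$ by an element of $\Ga$ does not change $E_{\mathbf v}(\eta)$. Averaging over $\Ga$ yields
\[
E_{\mathbf v}(\eta) = \sum_{\chi\neq0} \beta_{\mathbf v}(\chi)\norm{\eta_\chi}^2 \geq \tfrac14\norm{\eta}^2 .
\]
Thus $\frac12\norm{\eta} \leq a + \sqrt2\,\norm{\xi-\eta} \leq a+2b$, and
\[
1 \leq \norm{\eta}+\norm{\xi-\eta} \leq 2a + (4+\sqrt2)\,b .
\]
By the Cauchy--Schwarz inequality, $a^2+b^2 \geq 1/35$. Finally, $E_{(\mathbf v,T)}(\xi) = (a^2+b^2)/2$.
\end{proof}

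\subsection{The obstruction}

As in the classical case of abelian groups, we use the box principle. The gain is that, for a character $\chi$ of $eV$, the $N$ values $\chi(gv)$ depend on only $m_e$ real parameters.

\begin{prop}\label{pr:obstruction}
If a $d$-tuple $S$ in $G$ has gap at least $\ep \in (0,1]$, then
\[
\abs{eV} \leq \big(6N^2/\sqrt\ep\,\big)^{d m_e}
\]
for every primitive central idempotent $e$ of $\Q\Ga$.
\end{prop}

\begin{proof}
Write $S = (v_1g_1,\ldots,v_dg_d)$. For $h \in \Ga$ and $y \in \R\Ga e$, let $c_h(y)$ be the coefficient of $h$ in $Ny$. By Notation~\ref{nota:e}, each $c_h(ge)$ with $g\in\Ga$ is an integer of absolute value at most $N$. Choose $J \subseteq \Ga$ of size $m_e$ such that the $c_h$ with $h \in J$ form a basis of the dual of $\R\Ga e$.

The characters of $V$ vanishing on $(1-e)V$ form a group of order $\abs{eV}$. For such a character $\chi$, we have $\chi(gv_i) = \chi(gev_i)$. The homomorphism $y \mapsto \chi(yv_i)$ from the lattice $\Z\Ga e$ to $\R/\Z$ lifts to a linear form on $\R\Ga e$. Hence there are real numbers $t_{i,h}(\chi)$ with
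\[
\chi(gv_i) \equiv \sum_{h\in J} t_{i,h}(\chi)\, c_h(ge) \pmod 1 \qquad \text{for all } g \in \Ga .
\]
As the $c_h(ge)$ are integers, we may take $t_{i,h}(\chi) \in [0,1)$.

Let $K := \lceil 5N^2/\sqrt\ep\, \rceil \leq 6N^2/\sqrt\ep$, and cut $[0,1)^{dm_e}$ into $K^{dm_e}$ equal boxes. Suppose that $\abs{eV} > K^{dm_e}$. Then two distinct characters have their parameters in the same box. For their difference $\chi \neq 0$, every $\chi(gv_i)$ lies within $m_eN/K \leq N^2/K$ of $0$. Since $1-\cos(2\pi x) \leq 2\pi^2x^2$, we get
\[
\beta_{\mathbf v}(\chi) \leq 2\pi^2N^4/K^2 \leq 2\pi^2\ep/25 < \ep,
\]
which contradicts Lemma~\ref{lem:gap}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
If $(v_1g_1,\ldots,v_dg_d)$ generates $G$, then the $v_i$ generate $V$ as a module, so $d_\Ga(V) \leq d$. Together with Proposition~\ref{pr:obstruction}, this gives $\mu(V) \leq d\log(6N^2/\sqrt\ep)$.
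\end{proof}

\section{Spin extensions of alternating groups}\label{sec:spin}

Condition \eqref{eq:LW} compares the size of $V$ with the degrees of permutation representations of $\Ga$. Proposition~\ref{pr:obstruction} compares it with the degrees of linear representations. In this section, we exploit groups for which these degrees are far apart.

\subsection{The double cover}

\begin{nota}
For $n \geq 5$, let $\Ga_n \subseteq \mathrm{Spin}(n)$ be the preimage of $\Alt(n) \subseteq \mathrm{SO}(n)$. It has order $n!$. Concretely, in the Clifford algebra with anticommuting generators $x_1,\ldots,x_n$ and $x_i^2=1$, it consists of the products of an even number of the vectors $(x_i-x_j)/\sqrt2$. Let $z \in \Ga_n$ be the central element $-1$.
\end{nota}

The lifts of a double transposition $(ij)(kl)$ are $\pm(x_i-x_j)(x_k-x_l)/2$, and both have square $z$. So the Klein four-group of double transpositions on four points has a quaternion group as its preimage. In particular, $z$ is a commutator, and $\Ga_n$ is perfect. Moreover, a subgroup mapping onto $\Alt(n)$ contains $z$, so $\Ga_n$ is $2$-generated.

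\begin{lem}\label{lem:small}
There is a primitive central idempotent $e$ of $\Q\Ga_n$ with $ze=-e$ and $m_e \leq 2^n$.
\end{lem}

\begin{proof}
The group $\Ga_n$ lies in the Clifford algebra over $\Q$, which has dimension $2^n$. Choose $e$ outside the kernel of the resulting algebra map on $\Q\Ga_n$. This map is injective on the simple algebra $\Q\Ga_n e$, and it kills $(z+1)e$.
\end{proof}

The minimal permutation degree of $\Ga_n$ is studied in \cite{GL}. The following crude bound is enough for us. Its proof adapts Bochert's argument \cite[Theorem~3.3B]{DM}.

\begin{lem}\label{lem:index}
A subgroup $H \leq \Ga_n$ with $z \notin H$ has index at least $k_n := \lceil n/3\rceil!$.
\end{lem}

\begin{proof}
Identify $H$ with its image in $\Alt(n)$. It contains no double transposition. Two $3$-cycles whose supports meet without being equal generate a copy of $\Alt(4)$ or $\Alt(5)$ on the union of their supports. So the supports of the $3$-cycles in $H$ are equal or disjoint. Deleting one point from each support leaves a set $\Omega$ of at least $2n/3$ points such that $H \cap \Sym(\Omega)$ contains no $3$-cycle.

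Let $\Delta \subseteq \Omega$ be of largest size subject to $H \cap \Sym(\Delta) = 1$. Suppose that $\abs{\Delta} < \abs{\Omega}/2$. Then there is an element $g \neq 1$ of $H$ supported in $\Omega\setminus\Delta$. Pick a point $a$ moved by $g$. There is also an element $h \neq 1$ of $H$ supported in $\Delta\cup\{a\}$, and $h$ must move $a$. The supports of $g$ and $h$ meet exactly in $a$, so $[g,h]$ is a $3$-cycle in $H\cap\Sym(\Omega)$, a contradiction.

Hence $\abs{\Delta} \geq n/3$, and $[\Ga_n:H] = n!/\abs{H} \geq \abs{\Delta}!$.
\end{proof}

We use the following estimate of Liebeck and Shalev \cite{LS}, where $\rho$ runs over the irreducible characters of $\Alt(n)$:
\begin{equation}\label{eq:zeta}
\sum_{\rho \neq 1} \rho(1)^{-1} = O(1/n).
\end{equation}

\begin{lem}\label{lem:repGamma}
We have $\rep_k(\Ga_n) = O(k^4)$, uniformly in $n$. Moreover, $\rep_k(\Ga_n)>1$ implies $n = O(k)$.
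\end{lem}

\begin{proof}
By \eqref{eq:zeta}, the group $\Alt(n)$ has $O(k)$ irreducible characters of degree at most $k$, and it has a non-trivial one only if $n=O(k)$.

Now suppose that $z$ acts as $-1$. Disjoint sets of four points give $\lfloor n/4\rfloor$ mutually commuting quaternion subgroups with center $\langle z\rangle$. The representation is thus a module over a tensor product of $\lfloor n/4\rfloor$ copies of $M_2(\C)$. Its degree can be at most $k$ only if $2^{\lfloor n/4\rfloor} \leq k$. In that case $n=O(k)$, and the number of all irreducible characters of $\Ga_n$ is at most $4p(n) \leq 2^{n+1} \leq 16k^4$, where $p(n)$ is the number of partitions of $n$.
\end{proof}

\subsection{The counterexample}

\begin{defn}
Let $q_n$ be the least prime larger than $\exp\exp(n\sqrt{\log n})$. With $e$ as in Lemma~\ref{lem:small}, put
\[
V_n := \Z\Ga_n e / q_n\Z\Ga_n e, \qquad G_n := V_n \rtimes \Ga_n .
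\]
\end{defn}

The module $V_n$ is a quotient of $\F_{q_n}\Ga_n$. Its order $q_n^{m_e}$ is prime to $n!$. The idempotent $e$ acts on it as $1$, and $z$ acts as $-1$. Bertrand's postulate and the bound $1 \leq m_e \leq 2^n$ give
\begin{equation}\label{eq:size}
\log\log\abs{G_n} \sim \log\log q_n \sim n\sqrt{\log n}, \qquad \text{while} \qquad \log k_n \sim \tfrac13\, n\log n .
\end{equation}

\begin{lem}\label{lem:gen}
The group $G_n$ is perfect and $2$-generated.
\end{lem}

\begin{proof}
We have $[z,V_n] = 2V_n = V_n$, and $\Ga_n$ is perfect, so $G_n$ is perfect.

For generation, we use Gasch\"utz's description of the relation module. Write $\Ga_n = F/F_0$ with $F$ free of rank $2$. The cellular chains of the Cayley graph give an exact sequence
\[
0 \to F_0/[F_0,F_0] \to (\Z\Ga_n)^2 \to \Z\Ga_n \to \Z \to 0 .
\]
Its terms are free abelian, so it stays exact modulo $q_n$. By Maschke's theorem, the reduction of the first term is $\F_{q_n} \oplus \F_{q_n}\Ga_n$, which maps onto $V_n$. Hence some quotient of $F$ is an extension of $\Ga_n$ by the module $V_n$. The orders are coprime, so the extension splits, and this quotient is $G_n$.
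\end{proof}

\begin{lem}\label{lem:invisible}
For $k<k_n$, we have $\rep_k(G_n) = \rep_k(\Ga_n)$.
\end{lem}

\begin{proof}
If $V_n$ acts non-trivially in a representation of $G_n$, then some character $\chi \neq 0$ of $V_n$ occurs in it, together with its whole orbit. Since $z\chi = -\chi \neq \chi$, that orbit has at least $k_n$ elements, by Lemma~\ref{lem:index}.
\end{proof}

The last ingredient is standard.

\begin{lem}\label{lem:abrep}
Every finite group satisfies $\ab_k(G) \leq k \rep_k(G)$.
\end{lem}

\begin{proof}
Let $H$ have index at most $k$. By Frobenius reciprocity, each linear character of $H$ occurs in the restriction of an irreducible character of $G$ of degree at most $k$. Each such restriction contains at most $k$ linear characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:gen}, only (1) and (2) remain.

(1) Since $\delta$ is arbitrary, Lemma~\ref{lem:abrep} reduces the claim to the bound on $\rep_k$. For $k<k_n$, Lemmas~\ref{lem:invisible} and \ref{lem:repGamma} give $\rep_k(G_n)=O(k^4)$. For $k \geq k_n$, we use $\rep_k(G_n) \leq \abs{G_n}$. By \eqref{eq:size}, the inequality $\abs{G_n} \leq \exp(k_n^\delta)$ holds for all but finitely many $n$. The exceptions are absorbed into $C_\delta$.

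(2) We may assume $\ep \leq 1$. If a $d$-tuple has gap at least $\ep$, then Proposition~\ref{pr:obstruction}, applied to $eV_n=V_n$, gives
\[
d \geq \frac{\log q_n}{\log\big(6\,(n!)^2/\sqrt\ep\,\big)} .
\]
The denominator is $O_\ep(n\log n)$. By \eqref{eq:size}, the right-hand side is $(\log\abs{G_n})^{1-o(1)}$.
\end{proof}

\begin{rem}
The only non-abelian composition factor of $G_n$ is $\Alt(n)$, and the alternating groups form an expanding family \cite{Kas}. The failure of expansion is caused by $V_n$, which acts trivially in every representation of degree less than $k_n$.
\end{rem}

\subsection{A profinite version}

For a profinite group, $\ab_k$ and $\rep_k$ refer to open subgroups and continuous representations.

\begin{cor}\label{cor:profinite}
The group $P := \prod_{n\geq5} G_n$ is topologically $2$-generated, and both $\ab_k(P)$ and $\rep_k(P)$ are at most $\exp(k^{o(1)})$. No finitely generated group with property $(\tau)$ has a homomorphism to $P$ with dense image.
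\end{cor}

\begin{proof}
The only simple quotient of the perfect group $G_n$ is $\Alt(n)$. By Goursat's lemma and induction, a subgroup of a finite product of distinct $G_n$ that maps onto each factor is the whole product. So generating pairs of the factors combine to a topological generating pair of $P$.

A continuous irreducible representation of $P$ is a tensor product of irreducible representations of finitely many $G_n$. If its degree is at most $k$, then at most $\log_2 k$ tensor factors are non-trivial, because the $G_n$ are perfect. Their indices satisfy $n=O(k)$, by Lemmas~\ref{lem:invisible} and \ref{lem:repGamma}. Hence
\[
\rep_k(P) \leq \big(O(k)\, C_\delta\exp(k^\delta)\big)^{\log_2 k}
\]
for every $\delta>0$. Lemma~\ref{lem:abrep}, applied to finite quotients, bounds $\ab_k(P)$.

Finally, a finitely generated group with property $(\tau)$ and dense image in $P$ would provide tuples of fixed length with a uniform gap in all $G_n$. This contradicts Theorem~\ref{thm:A}(2).
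\end{proof}

\section{Existence of expanding generators}\label{sec:exist}

We return to an arbitrary group $G = V\rtimes\Ga$ as in Theorem~\ref{thm:B}, and write $\mu := \mu(V)$. We show that a random tuple in $V$ satisfies the hypothesis of Lemma~\ref{lem:gap}(2).

\subsection{Dissociated sets}

\begin{defn}
Let $\chi \in \wh V$ be non-zero. A subset $B \subseteq \Ga$ is \textbf{dissociated} for $\chi$ if $\sum_{b\in B}\sigma_b\, b\chi \neq 0$ for every non-zero $\sigma \in \{0,\pm1\}^B$. The \textbf{width} of $\chi$ is the largest size of such a subset. It lies between $1$ and $N$.
\end{defn}

The next proof is the Riesz product argument behind Rudin's inequality; see \cite[\S 4.5]{TV}.

\begin{lem}\label{lem:riesz}
Let $\chi$ have width $L$, and let $\mathbf v \in V^d$ be uniformly random. Then $\beta_{\mathbf v}(\chi) \leq 1/4$ holds with probability at most $\exp(-dL/4)$.
\end{lem}

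\begin{proof}
Let $B$ be dissociated of size $L$. Every translate $gB$ is then dissociated. For $v \in V$ uniformly random, put $X_g := \cos(2\pi(g\chi)(v))$. We have $\exp(x) \leq \cosh 1 + x\sinh 1$ for $\abs{x}\leq1$. Hence
\[
\mathbb E \exp\Big(\sum_{b\in B} X_{gb}\Big) \leq \mathbb E \prod_{b\in B} (\cosh 1 + X_{gb}\sinh 1) = (\cosh 1)^L \leq \exp(L/2).
\]
The equality holds because, on expanding the product into characters of $V$, all terms other than $(\cosh 1)^L$ are multiples of non-trivial characters.

Let $X := \frac1N\sum_g X_g$. Then $LX$ is the average over $g$ of $\sum_{b \in B} X_{gb}$, so convexity gives $\mathbb E\exp(LX) \leq \exp(L/2)$. The event $\beta_{\mathbf v}(\chi)\leq1/4$ says that the sum of $d$ independent copies of $X$ is at least $3d/4$. By Markov's inequality, its probability is at most $\exp(dL/2-3dL/4)$.
\end{proof}

\subsection{Counting characters of small width}

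\begin{nota}
Give $\R\Ga$ the inner product for which $\Ga$ is an orthonormal basis. Left multiplication by $\Ga$ is orthogonal. So for a left ideal $U$ of $\Q\Ga$, its orthogonal complement $U^\perp$ in $\Q\Ga$ is also a left ideal.

Fix a maximal order $\M \supseteq \Z\Ga$ of $\Q\Ga$. By Lemma~\ref{lem:orders}, we have $N\M \subseteq \Z\Ga$, so $\M \subseteq R$ acts on $\wh V$. Let $a(X)$ be the number of left ideals of $\M$ of index at most $X$.
\end{nota}

We first attach to each character a rational left ideal that almost annihilates it.

\begin{lem}\label{lem:ideal}
Let $\chi$ have width $L$. There is a left ideal $U$ of $\Q\Ga$ such that:
\begin{enumerate}
\item $U$ has codimension at most $L$;
\item $(\M\cap U) \oplus (\M\cap U^\perp)$ has index at most $N^{9L}$ in $\M$;
\item the group $(\M\cap U)\chi$ has order at most $N^{3L}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be dissociated of size $L$. By maximality, every $g\chi$ is a combination of the $b\chi$, $b \in B$, with coefficients in $\{0,\pm1\}$. Choosing such combinations gives an additive retraction $\pi\colon \Z\Ga \to \Z^B \subseteq \Z\Ga$ with $\pi(g) \in \{0,\pm1\}^B$ and $\pi(g)\chi = g\chi$ for all $g \in \Ga$.

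Let $I$ be the left ideal of $\Z\Ga$ generated by the elements $g-\pi(g)$, and put $U := \Q I$. Then $I\chi=0$. Since $I$ contains $\ker\pi$, we have $\Z\Ga/I \cong \Z^B/\pi(I)$. This proves (1).

The lattice $\pi(I)$ is spanned by the vectors $\pi(hg-h\pi(g))$ with $g,h \in \Ga$. Each is a signed sum of at most $L+1$ vectors in $\{0,\pm1\}^B$, so its length is at most $(L+1)\sqrt L \leq N^3$. Hadamard's inequality, applied to a maximal independent set of these vectors, gives $\covol \pi(I) \leq N^{3L}$. Let $Z := \Z^B \cap \Q\pi(I)$. Since $\covol Z \geq 1$, we obtain
\begin{equation}\label{eq:hadamard}
\covol Z \leq N^{3L} \qquad\text{and}\qquad [Z:\pi(I)] \leq N^{3L}.
\end{equation}

The group $(\Z\Ga\cap U)/I$ is the torsion subgroup of $\Z\Ga/I$, so it is isomorphic to $Z/\pi(I)$. Therefore $(\Z\Ga\cap U)\chi$ has order at most $N^{3L}$. Now $N(\M\cap U) \subseteq \Z\Ga\cap U$, and multiplication by $N$ is bijective on $\wh V$. This proves (3).

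For (2), put $Y := \Z\Ga\cap U^\perp$. Its elements are orthogonal to $\ker \pi$, so $Y$ is the image of $\Z^B\cap Z^\perp$ under the transpose of $\pi$. That map has operator norm at most $\sqrt{NL} \leq N$. By Lemma~\ref{lem:lattices}(1) and \eqref{eq:hadamard}, it follows that $\covol Y \leq N^{4L}$.

Let $\mathrm{pr}$ be the orthogonal projection onto $U^\perp$. It maps $\Z\Ga$ into the dual lattice $Y^*$, and hence maps $\M$ into $N^{-1}Y^*$. The index in (2) equals
\[
[\mathrm{pr}(\M) : \M\cap U^\perp] \leq [N^{-1}Y^* : Y] \leq N^L(\covol Y)^2 \leq N^{9L}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:fewU}
At most $a(N^{9L})N^{2L}$ left ideals $U$ of $\Q\Ga$ satisfy conditions (1) and (2) of Lemma~\ref{lem:ideal}.
\end{lem}

\begin{proof}
There are at most $a(N^{9L})$ possibilities for the left ideal $(\M\cap U)\oplus(\M\cap U^\perp)$ of $\M$. As a Euclidean lattice, it has at most $N$ indecomposable orthogonal summands. By Lemma~\ref{lem:lattices}(2), the lattice $\M\cap U^\perp$ is a sum of some of them, and of at most $L$ by rank. This leaves at most $(N+1)^L \leq N^{2L}$ choices, each of which determines $U$.
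\end{proof}

\begin{lem}\label{lem:fewpsi}
For $X \geq 1$, at most $a(X)X^\mu$ elements $\psi\in\wh V$ satisfy $\abs{\M\psi} \leq X$.
\end{lem}

\begin{proof}
The annihilator of such a $\psi$ is a left ideal $A \subseteq \M$ of index at most $X$. For fixed $A$, the element $\psi$ is determined by the $\Ga$-equivariant homomorphism $\M/A \to \wh V$ sending $1$ to $\psi$. By duality, equivariant homomorphisms $\M/A \to \wh V$ correspond to equivariant homomorphisms $V \to \wh{\M/A}$. There are at most $X^{d_\Ga(V)} \leq X^\mu$ of those.
\end{proof}

\begin{prop}\label{pr:count}
There is an absolute constant $C_1$ such that the number of characters of width $L$ is at most
\[
\exp\big(C_1 L(\mu+\log N)\log N\big).
\]
\end{prop}

\begin{proof}
Fix a left ideal $U$ as in Lemma~\ref{lem:fewU}. We count the $\chi$ satisfying Lemma~\ref{lem:ideal}(3).

The module $\M/(\M\cap U)$ is torsion-free, hence projective by Lemma~\ref{lem:orders}. So $\M\cap U = \M f$ for an idempotent $f \in \M$. Write $\chi = f\chi + (1-f)\chi$. By Lemma~\ref{lem:fewpsi}, there are at most $a(N^{3L})N^{3L\mu}$ possibilities for $f\chi$.

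Put $u_e := \dim_\Q\Q\Ga(1-f)e$. The sum of the $u_e$ is the codimension of $U$, which is at most $L$. By Lemma~\ref{lem:idem} and the definition \eqref{eq:mu} of $\mu$, the number of possibilities for $(1-f)\chi$ is at most
\[
\abs{(1-f)\wh V} = \prod_e \abs{eV}^{u_e/m_e} \leq \exp(\mu L).
\]

Summing over $U$, the number of characters of width $L$ is at most
\[
a(N^{9L})\,N^{2L}\cdot a(N^{3L})\,N^{3L\mu}\cdot\exp(\mu L).
\]
To conclude, insert the bound $a(X) \leq 2X^{4+\log_2N}$ of Lemma~\ref{lem:zeta}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Put $D := C_1(\mu+\log N)\log N$, and let $d$ be the least integer with $d \geq 4(D+1)$ and $d \geq C_0\log N$. Choose $\mathbf v\in V^d$ uniformly at random. By Lemma~\ref{lem:riesz} and Proposition~\ref{pr:count}, the probability that $\beta_{\mathbf v}(\chi)\leq1/4$ for some $\chi\neq0$ is at most
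\[
\sum_{L\geq1}\exp(DL-dL/4) \leq \sum_{L\geq1}\exp(-L) < 1 .
\]
Fix a tuple $\mathbf v$ outside this event. By the Alon--Roichman theorem, there is a tuple $T\in\Ga^d$ with $\gap(\Ga,T)\geq1/2$. By Lemma~\ref{lem:gap}(2), the $2d$-tuple $(\mathbf v,T)$ has gap at least $1/70$.
\end{proof}

\subsection{Monomial quotients}

A finite group is \textbf{monomial} if each of its irreducible characters is induced from a linear character of a subgroup. Nilpotent and supersolvable groups are examples. For such $\Ga$, condition \eqref{eq:LW} does control $\mu(V)$.

\begin{cor}\label{cor:monomial}
In the situation of Theorem~\ref{thm:B}, assume that $\Ga$ is monomial, that $G$ is $d$-generated, and that $\ab_k(G)\leq\exp(ck)$ for all $k$. Then some tuple of length $O_{c,d}((\log N)^2)$ in $G$ has gap at least $1/70$.
\end{cor}

\begin{proof}
Let $\rho$ be an irreducible character belonging to $e$, with degree $r$ and character field $K$. Then $m_e = r^2[K:\Q]$. Suppose that $\rho$ is induced from a linear character $\lambda$ of order $t$. The kernel $H$ of $\lambda$ has index $rt$ in $\Ga$.

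The field $K$ lies in the $t$-th cyclotomic field. The $\varphi(t)/[K:\Q]$ Galois conjugates of $\lambda$ over $K$ are distinct, and each of them induces $\rho$. So the $H$-invariant subspace in $\rho$ has dimension at least $\varphi(t)/[K:\Q]$, and the same holds for each of the $[K:\Q]$ conjugates of $\rho$. If $f$ is the averaging idempotent of $H$, this gives $\dim_\Q\Q\Ga fe \geq r\varphi(t)$.

The abelianization of $V\rtimes H$ maps onto $feV$. By Lemma~\ref{lem:idem},
\[
r\varphi(t)\,\frac{\log\abs{eV}}{m_e} \leq \log\abs{feV} \leq crt .
\]
Since $t/\varphi(t) \leq 1+\log_2 N$ and $d_\Ga(V)\leq d$, we get $\mu(V) = O_{c,d}(\log N)$. Now apply Theorem~\ref{thm:B}(2).
\end{proof}

Our examples are far from nilpotent, and their representation growth is faster than polynomial. Two natural cases remain.

\begin{ques}
Is a boundedly generated family of finite $p$-groups satisfying \eqref{eq:LW} expanding? Is a boundedly generated family with $\rep_k(G)\leq k^{O(1)}$ expanding?
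\end{ques}

\appendix

\section{Lattices and maximal orders}\label{sec:orders}

\subsection{Euclidean lattices}

The covolume of a lattice is taken in its real span, and the zero lattice has covolume $1$. For a sublattice $Y \subseteq \Z^m$, the number $(\covol Y)^2$ is the determinant of an integral Gram matrix. It is therefore at least $1$, and it equals the index of $Y$ in its dual $Y^*$. We need two further classical facts. The second is the theorem of Eichler and Kneser \cite{Kne}.

\begin{lem}\label{lem:lattices}
\begin{enumerate}
\item If $Z \subseteq \Z^m$ is a sublattice with $\Z^m/Z$ torsion-free, then $Z$ and $\Z^m\cap Z^\perp$ have the same covolume.
\item A Euclidean lattice has a unique decomposition into mutually orthogonal indecomposable sublattices, up to their order. In particular, every orthogonal direct summand is a sum of some of these sublattices.
\end{enumerate}
\end{lem}

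\subsection{Left ideals of a maximal order}

The following statements are in \cite[\S\S 10, 11, 17, 21, 41]{Rei}.

\begin{lem}\label{lem:orders}
Let $\Ga$ be a group of order $N$. Then $\Z\Ga$ is contained in a maximal order $\M$ of $\Q\Ga$, and $N\M\subseteq\Z\Ga$. Every finitely generated $\M$-module without $\Z$-torsion is projective. For every prime $\ell$, every left ideal of $\Z_\ell\otimes\M$ is principal.
\end{lem}

\begin{lem}\label{lem:zeta}
The order $\M$ has at most $2X^{4+\log_2N}$ left ideals of index at most $X$.
\end{lem}

\begin{proof}
Let $A$ be a left ideal of finite index. By Lemma~\ref{lem:orders}, the module $\Z_\ell\otimes A$ is free of rank one over $\Z_\ell\otimes\M$ for every $\ell$. Hence $\abs{\Hom_\M(A,W)} = \abs{W}$ for every finite module $W$.

A simple module of order $y$ is a module over the $N$-dimensional algebra $\M/\ell\M$, where $y$ is a power of $\ell$. So there are at most $N$ such modules up to isomorphism. Consequently, $A$ has at most $Ny$ maximal submodules of index $y$.

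Every left ideal of finite index is reached from $\M$ by a chain of maximal submodules. With $s := 4+\log_2N$, this gives
\[
\sum_A [\M:A]^{-s} \leq \sum_{j\geq0}\Big(\sum_{y\geq2} Ny^{1-s}\Big)^j \leq \sum_{j\geq0}\Big(\sum_{y\geq2} y^{-3}\Big)^j \leq 2 .
\]
Each left ideal of index at most $X$ contributes at least $X^{-s}$ to the sum on the left.
\end{proof}

\end{document}
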